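\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\AH}{\widehat{\mathbf{H}}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vac}{|0\rangle}

\newtheorem*{theo}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of Schiffmann's formula for the center of affine Hecke algebras of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{0.1 Introduction.} Let $\AH_r$ be the extended affine Hecke algebra of $GL(r)$. Schur polynomials in the Bernstein generators are central in $\AH_r$, and one may ask for their coordinates in the Kazhdan--Lusztig basis. These coordinates record the graded composition factors of Gaitsgory's central sheaves \cite{Ga}; they have been studied by G\"ortz and Haines \cite{GH} and recently by Gruber \cite{Gr}. The main theorem of Schiffmann's paper \cite{S2} expresses them, at every parahoric level, through parabolic Kazhdan--Lusztig polynomials.

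The original proof is the only one we know of. It uses geometric affine Schur--Weyl duality, the center and the intersection cohomology basis of the Hall algebra of a cyclic quiver, Uglov's Fock spaces \cite{U}, and the higher-level form of a conjecture of Varagnolo and Vasserot \cite{VV}, proved in \cite{S1} by means of crystal bases (see also \cite{DX} for level one).

\paragraph{}We prove the formula by computing with words in the parabolic modules of the Hecke algebra. We assume only the standard facts on Hecke algebras recalled in Section~1 and the basic theory of Schur functions. No Hall algebra, quantum group, crystal basis or sheaf is needed, and no result on Fock spaces is quoted.

\paragraph{}The statement printed in \cite{S2} is false as it stands, and we prove it with two corrections (Theorem 2.5). An exponent $b-1$ must be replaced by $b-l$. Moreover, the rule which attaches a multipartition $\M(\sigma)$ to a double coset $\sigma$ must be changed, because it can give the same label to two cosets with different coefficients. The Appendix shows that both corrections are necessary. The formula is otherwise unchanged, and so is its generality.

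\paragraph{}The plan of evaluating a central element on a vacuum vector and pairing the result with a dual canonical vector is taken from \cite{S2}. The new point (Section~5) is that the vacuum can be built from the symmetrizer $e_\bj$ by three kinds of right multiplications, each of which visibly preserves the Kazhdan--Lusztig lattice. This replaces the Varagnolo--Vasserot conjecture and produces the correct label at the same time. At $v=0$ the moves involve Schensted bumping and cyclage, familiar from the combinatorial $R$-matrix \cite{NY} and from crystal isomorphisms of Fock spaces \cite{JL}, \cite{Ge}.

Sections 3 and 4 give direct proofs of facts which are essentially known. The deletion map of 3.2 extends a projection of Knop \cite[Section 9]{Kn}; compare also Henderson's cancellation \cite{He}. The symmetry in 3.4--3.5 and the formulas of Section~4 are due to Leclerc and Thibon \cite{LT} in level one and to Uglov \cite{U} in general. The operators $E,F$ of 3.4 come from Uglov's level-rank duality, and the operators $u_a$ of 4.1 are Lam's \cite{La}.

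\paragraph{0.2 Notations.} We fix $n\geq 1$ and put $\A=\Z[v,v^{-1}]$, $\overline v=v^{-1}$, $q=-v^{-1}$ and $\N=\{0,1,\ldots\}$. Intervals consist of integers. For a partition $\mu$, we write $\mu'$ for its conjugate and $n\mu$ for $(n\mu_1,n\mu_2,\ldots)$. The partitions with at most $r$ parts form the set $\Pi_r$. The symbols $e_k,h_k,s_\lambda$ denote the usual symmetric functions, and $c^\lambda_{\mu_1,\ldots,\mu_l}$ is the coefficient of $s_\lambda$ in $s_{\mu_1}\cdots s_{\mu_l}$. Two vectors are \textit{congruent modulo $v^{\pm1}$} if their difference has standard coordinates in $v^{\pm1}\Z[v^{\pm1}]$.

\section{Affine Hecke algebras and canonical bases}

\paragraph{1.1} The algebra $\AH_r$ has a basis $T_\sigma$ indexed by $\widehat{\Si}_r=\Si_r\ltimes\Z^r$, with $(T_s+1)(T_s-v^{-2})=0$ for simple reflections $s$. Its bar involution is given by $\overline{T_\sigma}=T_{\sigma^{-1}}^{-1}$. Put $\tilde T_\sigma=v^{l(\sigma)}T_\sigma$. Let $H_1,\ldots,H_{r-1}$ be the elements $\tilde T_s$ for the simple reflections of $\Si_r$, and let $\pi$ be the length zero generator which acts as in (\ref{E:act}) below. The inverses of the Bernstein generators are
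\begin{equation}\label{E:Y}
Y_j=X_j^{-1}=H_{j-1}^{-1}\cdots H_1^{-1}\,\pi\,H_{r-1}\cdots H_j .
\end{equation}
They commute and their product is $\pi^r$. A polynomial in them which is symmetric in $Y_j,Y_{j+1}$ commutes with $H_j$. The element $z_\lambda=s_\lambda(Y_1,\ldots,Y_r)$ is central and bar-invariant (see \cite{L}).

\paragraph{1.2} A \textit{word} is an element $x\in\Z^r$, extended by $x_{j+r}=x_j+n$. It is \textit{sorted} if the extended sequence is weakly increasing. The group $\widehat{\Si}_r$ acts on words on the right: $\Si_r$ permutes the positions and $\gamma\in\Z^r$ adds $n\gamma$. The set $\mathcal A^n_r=\{1\leq i_1\leq\cdots\leq i_r\leq n\}$ meets each orbit once. For $\bi\in\mathcal A_r^n$, with stabilizer $\Si_\bi$, put $e_\bi=\sum_{\delta\in\Si_\bi}T_\delta$.

The right module $\T_r=\bigoplus_\bi e_\bi\AH_r$ has the standard basis $\langle x|=e_\bi\tilde T_a$, where $a$ is the shortest element with $x=\bi\cdot a$. We set $\T_0=\A$. The generator $H=H_j$ acts on the positions $j,j+1$, and for $a<b$ we have
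\begin{equation}\label{E:act}
\begin{gathered}
\langle a,b|H=\langle b,a|,\qquad \langle b,a|H=\langle a,b|+(v^{-1}-v)\langle b,a|,\\
\langle a,a|H=v^{-1}\langle a,a|,\qquad \langle x|\pi=\langle x_2,\ldots,x_r,x_1+n|.
\end{gathered}
\end{equation}
The bar involution $\overline{e_\bi h}=e_\bi\overline h$ of $\T_r$ fixes sorted words and is unitriangular for the Bruhat order. One descends in this order by exchanging, periodically, letters $x_i>x_j$ with $i<j$. Hence if $y\leq x$, then $x$ and $y$ have the same sum of letters, and
\begin{equation}\label{E:Bruhat}
\#\{j\geq k\;|\;y_j<c\}\leq\#\{j\geq k\;|\;x_j<c\}\qquad\text{for all }k,c\in\Z .
\end{equation}
There is a unique bar-invariant vector $\bc_x^\pm$ congruent to $\langle x|$ modulo $v^{\pm1}$, and it involves only words $y\leq x$ (\cite{KL}, \cite{Deo}, \cite{So}). The parabolic Kazhdan--Lusztig polynomials $P^-_{y,x}$ are defined by $\bc^-_x=\sum_yP^-_{y,x}\langle y|$.

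\paragraph{1.3} Let $\sigma_0$ be the longest element of $\sigma\in\Si_\bi\backslash\widehat{\Si}_r/\Si_\bi$. We call $x=\bi\cdot\sigma_0$ the \textit{word of} $\sigma$. The words obtained in this way are those of the orbit of $\bi$ which weakly decrease wherever $\bi$ is constant. We put $\bi\bullet\sigma=x-\bi$. The elements $\bc_\sigma=\bc^+_x$ form the canonical basis of the parahoric Hecke algebra $e_\bi\AH_r\cap\AH_re_\bi$.

\paragraph{1.4} We shall use finite $q$-wedges, as in \cite{KMS}, \cite{U}. Cut the positions $1,\ldots,r$ into $l$ consecutive \textit{blocks}, possibly empty. Let $W\subset\Si_r$ be the subgroup preserving the blocks and $\omega$ its longest element. The antisymmetrizer $\eps=\sum_{\delta\in W}q^{l(\omega)-l(\delta)}\tilde T_\delta$ is bar-invariant, and $H_j\eps=-v\eps$ if $j$ and $j+1$ lie in the same block.

The \textit{wedge space} $\T_r\eps$ has a standard basis indexed by the tuples $S=(S_1,\ldots,S_l)$ of subsets of $\Z$ of the given sizes. Namely $|S\rangle=\langle x|\eps$, where $x$ lists each $S_b$ increasingly. If $y$ is a rearrangement of $x$ inside the blocks, having $i$ inversions and $i'$ non-inversions inside the blocks, then
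\begin{equation}\label{E:wedge}
\langle y|\eps=(-v)^{i}|S\rangle,\qquad\text{and }\langle y|\text{ has coefficient }q^{i'}\text{ in }|S\rangle .
\end{equation}
A word with a repeated letter in some block is killed by $\eps$. Empty blocks may be inserted or removed freely.

Write $\overline{|T\rangle}=\sum_SA_{S,T}|S\rangle$. By 1.2, the matrix $A$ is unitriangular for the Bruhat order on the words $x$ above. So there is a unique bar-invariant vector $\sum_SP^-_{S,T}|S\rangle$ congruent to $|T\rangle$ modulo $v^{-1}$. By (\ref{E:wedge}) it is one of the vectors $\bc^-_x$, and
\begin{equation}\label{E:PP}
P^-_{S,T}=P^-_{y,x},\quad\text{where $y$ and $x$ list the blocks of $S$ and $T$ decreasingly.}
\end{equation}

\paragraph{1.5} The following linear maps between wedge spaces commute with the bar involution.
\begin{enumerate}
\item[i)] The \textit{rotation} $\rho:|S_1,\ldots,S_l\rangle\mapsto|S_2,\ldots,S_l,S_1+n\rangle$. It is right multiplication by a power of $\pi$.
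\item[ii)] The \textit{merging} of two adjacent blocks, $w\eps\mapsto w\eps'$, where $\eps'$ is the new antisymmetrizer. It is a right multiplication, because $\eps'\in\eps\AH_r$.
\item[iii)] The \textit{mirror} $\theta:|S_1,\ldots,S_l\rangle\mapsto|1-S_l,\ldots,1-S_1\rangle$. It is induced by $x\mapsto(1-x_r,\ldots,1-x_1)$, which preserves sorted words and exchanges $H_j,\pi$ with $H_{r-j},\pi^{-1}$.
\end{enumerate}
By (\ref{E:Bruhat}) and its mirror image, the tuples of subsets of a given interval span a bar-stable subspace.

\section{The main result}

\paragraph{2.1} For $\bi\in\mathcal A^n_r$ and any partition $\lambda$, write
$$e_\bi z_\lambda=\sum_{\sigma\in\Si_\bi\backslash\widehat{\Si}_r/\Si_\bi}m_{\lambda,\sigma}\,\bc_\sigma .$$
The coefficients $m_{\lambda,\sigma}\in\A$ are bar-invariant. Our aim is to compute them.

\paragraph{2.2} A \textit{segment} is an interval $[a,y)$, taken up to translation by $n\Z$. A \textit{multisegment} $\m$ is a finite multiset of segments, empty ones being discarded; its total length is $|\m|$. If $\sigma$ has word $x$ and $\bi\bullet\sigma\in\N^r$, we put $\m(\sigma)=\sum_{j=1}^r[\bi_j,x_j)$.

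Let $s\in\Z$. The \textit{sweep of $\m$ from $s$} modifies $\m$ together with a set $C$, initially empty. For $a=s,s-1,s-2,\ldots$ it performs the following step.
\begin{quote}
\textit{Step $a$.} Adjoin $a$ to $C$. Then go through the segments of $\m$ of the form $[a,y)$, in increasing order of $y$. For each of them let $z$ be the largest element of $C$ with $z\leq y$. Replace $z$ by $y$ in $C$, and replace $[a,y)$ by $[a,z)$ in $\m$.
\end{quote}
For a partition $\kappa$ put $\beta_s(\kappa)=\{s+\kappa_j+1-j\;|\;j\geq1\}$. During step $a$ we have $C=\beta_s(\kappa)\cap[a,\infty)$ for a partition $\kappa$ with at most $s-a+1$ parts, and $|\kappa|+|\m|$ never changes. If this number is at most $D$, then $C\supset[a,s-D]$. Consequently
\begin{equation}\label{E:inert}
\text{the steps $a\leq s-2D$ change neither $\kappa$ nor $\m$.}
\end{equation}
So the sweep yields a partition $\kappa$ and leaves a remaining multisegment. Both depend only on $\m$ and on the residue of $s$ modulo $n$. If some segment starts at $s$, then $\kappa\neq\emptyset$.

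Call $\mathbf r_\sigma=(r_1,\ldots,r_l)\in(\Z/n\Z)^l$ \textit{admissible} if nothing remains of $\m(\sigma)$ after successive sweeps from $r_1,\ldots,r_l$. For instance, one may always take for $r_b$ the start of a longest remaining segment. We let $\M(\sigma)=(\sigma^{(1)},\ldots,\sigma^{(l)})$ be the sequence of partitions produced by these sweeps.

\paragraph{}\textit{Example.} Take $r=n=5$, $\bi=(1,2,3,4,5)$ and $\bi\bullet\sigma=(4,3,4,3,5)$, as in \cite[2.2]{S2}. In the sweep from $5$ the set $C$ becomes
$$\{10\},\quad\{7,10\},\quad\{3,7,10\},\quad\{2,5,7,10\},\quad\{1,2,5,7,10\},\ \ldots$$
This yields $(5,3,2)$ and leaves $[1,5)+[2,3)+[3,7)$. With $\mathbf r_\sigma=(5,1,3)$ one finds $\M(\sigma)=((5,3,2),(4,2),(2,1))$.

\paragraph{2.3} Let $\bs\in\Z^l$ and let $\nu,\kappa$ be $l$-tuples of partitions. Let $y$ be the word which lists decreasingly the $t$ largest elements of $\beta_{s_1}(\nu_1)$, then those of $\beta_{s_2}(\nu_2)$, and so on. Define $x$ in the same way from $\kappa$, and set
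$$\bP^{-,\bs}_{\nu,\kappa}=P^-_{y,x}\qquad(t\gg0).$$
By (\ref{E:PP}) and Corollary 3.3 below, this does not depend on $t$. For $l=1$ it does not depend on $\bs$ either, since adding a constant to all letters commutes with the bar involution; we then write $\bP^-_{\nu,\kappa}$.

\paragraph{2.4} Conjugation reverses the order of the components: $\nu'=(\nu_l',\ldots,\nu_1')$ and $\bs'=(-s_l,\ldots,-s_1)$. We shall use the classical identity
\begin{equation}\label{E:conj}
1-\big(\Z\setminus\beta_s(\kappa)\big)=\beta_{-s}(\kappa').
\end{equation}

\paragraph{2.5} We can now state the corrected form of \cite[Theorem 2.5]{S2}. Its proof is completed in 5.4.

\begin{theo} For $\bi\in\mathcal A^n_r$ and $\lambda\in\Pi_r$,
$$e_\bi s_\lambda(X_1^{-1},\ldots,X_r^{-1})=(-v)^{(n-1)|\lambda|}\sum_{\sigma\;|\;\bi\bullet\sigma\in\N^r}J^\bi_{\lambda,\sigma}\,\bc_\sigma,$$
with
$$J^\bi_{\lambda,\sigma}=\sum_{\substack{\mu_1,\ldots,\mu_l\\ \nu=(\nu_1,\ldots,\nu_l)}}c^\lambda_{\mu_1,\ldots,\mu_l}\,v^{\sum_b(b-l)|\mu_b|}\,\bP^-_{\nu_1,n\mu_1'}\cdots\bP^-_{\nu_l,n\mu_l'}\,\bP^{-,\bs'}_{\nu,\M(\sigma)'} .$$
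For each $\sigma$ one may use any admissible $\mathbf r_\sigma$, and any lift $\bs\in\Z^l$ of $\mathbf r_\sigma$ such that $s_b-s_{b+1}\geq3n|\lambda|$ for all $b<l$.
\end{theo}

\paragraph{Remark.} The polynomial written $\bP^{-,\mathbf r'_\sigma}$ in \cite{S2} is by definition $\bP^{-,\bs'}$ for $s_1\gg\cdots\gg s_l$. The theorem makes this range explicit.

\paragraph{}\textit{Example.} Let $r=n=2$, $\bi=(1,2)$ and $\lambda=(1)$. For $\bi\bullet\sigma=(2,0),(0,2),(1,1)$ we may take $l=1$, and $\M(\sigma)=(2),(2),(1,1)$. Since $\bP^-_{(1,1),(2)}=-v^{-1}$, the theorem reads
\begin{equation}\label{E:rank2}
Y_1+Y_2=\pi(H_1+v)+(H_1+v)\pi-(v+v^{-1})\pi ,
\end{equation}
as one also sees from (\ref{E:Y}).

\section{Deletion and complementation}

\paragraph{3.1} Let $\T(k,c)\subset\T_r$ be spanned by the words with $x_j\geq c$ for all $j\geq k$. By (\ref{E:Bruhat}) it is bar-stable and is spanned by the corresponding vectors $\bc_x^\pm$. It is also stable under $z_\lambda$. For $k=1$ this is clear from (\ref{E:Y}) and (\ref{E:act}), and in general $\T(k,c)=\T(1,c)\pi^{1-k}$.

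\paragraph{3.2} Fix $c\in\Z$. For $0\leq k\leq r$ put $U_k=\T(1,c)\cap\T(k+1,c+1)$. This space is spanned by the words with $x_1,\ldots,x_k\geq c$ and $x_{k+1},\ldots,x_r>c$. For $k\geq1$, let $d_k:U_k\to\T_{r-1}$ delete the letter $x_k$ if $x_k=c$, and kill the word otherwise. Its kernel is $U_{k-1}$.

\begin{lem} The map $d_k$ commutes with $z_\lambda$ and with the bar involution. In particular it sends $\bc_x^\pm\in U_k$ to $\bc^\pm_{d_kx}$ if $x_k=c$, and to $0$ otherwise.
\end{lem}
\begin{proof} The case $r=1$ is trivial, so let $r>1$ and $d=d_r$. For $w\in U_k$ and $k<r$, formula (\ref{E:act}) gives $wH_k^{\pm1}\in U_{k+1}$ and $d_{k+1}(wH_k^{\pm1})=d_k(w)$. Hence
\begin{equation}\label{E:dk}
d_k(w)=d(wH_k\cdots H_{r-1})=d(wH_k^{-1}\cdots H_{r-1}^{-1}),
\end{equation}
and it suffices to treat $d$. This map commutes with $H_1,\ldots,H_{r-2}$. For $w\in U_r$ we have $w\pi\in U_{r-1}$, so that
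$$d(w\pi)=0,\qquad d(w\pi H_{r-1}^{\pm1})=d_{r-1}(w\pi)=d(w)\pi .$$
By (\ref{E:Y}) we get $d(wY_r)=0$ and $d(wY_j)=d(w)Y_j$ for $j<r$. Thus $d$ commutes with $z_\lambda$.

Let $K=\{w\in U_r\;|\;d(\overline w)=\overline{d(w)}\}$. It contains the bar-stable kernel $U_{r-1}$. The relations above show that $d(K)$ is stable under $\pi$ and the $H_j^{\pm1}$. Suppose that $c\leq x_1\leq\cdots\leq x_{r-1}<c+n$, with exactly $k-1$ letters equal to $c$. Then $\langle x,c|=\langle c,x|H_k\cdots H_{r-1}$ and $(c,x)$ is sorted, so $\langle x,c|\in K$ by (\ref{E:dk}). Every word with letters $\geq c$ arises from such an $x$ by rearranging letters and applying $\pi$. Hence $d(K)=d(U_r)$, and $K=U_r$.
\end{proof}

\paragraph{3.3} The lemma gives the two stability properties that we need.

\begin{cor} i) We have $m_{\lambda,\sigma}=0$ unless $\bi\bullet\sigma\in\N^r$. In that case $m_{\lambda,\sigma}$ depends only on $\lambda$ and $\m(\sigma)$, and not on $r$ or $\bi$.

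ii) Let $I$ be an interval and suppose that $S_b\setminus I=T_b\setminus I$ for all $b$. Then $A_{S,T}$ and $P^-_{S,T}$ do not change when all blocks are intersected with $I$.
\end{cor}
\begin{proof} i) The vector $e_\bi z_\lambda$ lies in $\T(k,\bi_k)$ for every $k$, which proves the first claim. Let $x$ be the word of $\sigma$, and suppose that $x_j=\bi_j=c$ for some $j$. After multiplying by a power of $\pi$, we may assume that the letters $c$ of the sorted word $\bi$ occupy the positions $1,\ldots,k$. Then $\langle\bi|$ and $\langle x|$ lie in $U_k$, and $x_k=c$. By the lemma, deleting position $k$ from both words preserves the coefficient. Once all empty segments are deleted, the pair of words is determined by $\m(\sigma)$, up to a power of $\pi$.

ii) Suppose that the smallest letter $c$ lies below $I$. Let $b$ be the last block containing $c$, and let $k$ be the last position of this block. By (\ref{E:wedge}), $d_k$ acts on a standard wedge vector lying in $U_k$ by removing $c$ from block $b$, or by zero if $c$ is absent. So by the lemma we may remove $c$ from $S_b$ and $T_b$. Repeat this, and use $\theta$ for the letters above $I$.
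\end{proof}

\paragraph{3.4} For a tuple $S$ of subsets of a finite interval $B$, put $S^c=(B\setminus S_1,\ldots,B\setminus S_l)$.

\begin{prop} We have $A_{S,T}=A_{T^c,S^c}$.
\end{prop}
\begin{proof} We work in the direct sum of all wedge spaces with $l$ blocks and $r$ letters. Put $A^*_{S,T}=A_{T^c,S^c}$; by Corollary 3.3 this does not depend on $B$. Let $\psi$ be the semilinear map $|T\rangle\mapsto\sum_SA^*_{S,T}|S\rangle$, with values a priori in formal sums. We show that $\psi$ has enough properties of the bar involution to coincide with it.

\textit{Step 1: symmetries.} Clearly $\psi$ commutes with $\theta$. It commutes with $\rho$: if $B$ is large, the pairs $(\rho(T^c),\rho(S^c))$ and $((\rho T)^c,(\rho S)^c)$ have the same intersection with $I=B\cap(B+n)$, and Corollary 3.3 applies to both.

Next let $C,C'$ be adjacent blocks, and let $C_{>y}$ denote the number of elements of $C$ above $y$. By (\ref{E:wedge}) we have $|C,C'\rangle=\sum_{y\in C'}q^{C'_{>y}}|C,y,C'\setminus y\rangle$ in $\T_r$. Merging $C$ with $y$ gives an operator
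$$E:|C,C'\rangle\mapsto\sum_{y\in C'\setminus C}q^{C'_{>y}-C_{>y}}\,|C\cup y,C'\setminus y\rangle$$
which commutes with the bar involution. In terms of matrices, $A\overline E=EA$. Complementation changes the sign of the exponent, so $E_{T^c,S^c}=\overline{E_{S,T}}$. Therefore $EA^*=A^*\overline E$. Thus $\psi$ commutes with the operators $E$, and with their mirror images $F$, which move a letter to the right.

\textit{Step 2: thin tuples.} Call a tuple \textit{thin} if its blocks have at most one element. Let $T$ be thin with sorted word, and suppose that $A^*_{S,T}\neq0$. Set $S_{b+l}=S_b+n$, and let $N_{b,a}(S)$ count the letters $<a$ in $S_b,S_{b+1},\ldots$ By (\ref{E:Bruhat}) we have $N_{b,a}(T^c)\leq N_{b,a}(S^c)$, that is, $N_{b,a}(S)\leq N_{b,a}(T)$. If $T_b=\{a\}$ the right side vanishes, so the letter of $S_b$ is at least $a$. As $S$ and $T$ have the same sum of letters, $S=T$. Hence $\psi|T\rangle=|T\rangle=\overline{|T\rangle}$.

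On thin tuples, $E$ and $F$ move letters across empty blocks and $\rho$ realizes $\pi$. On two adjacent singletons, $E$ followed by $F$ is $H_j-v^{-1}$. Since sorted words generate $\T_r$, the map $\psi$ agrees with the bar involution on all thin tuples. A tuple which ends with at least $r$ empty blocks is obtained from a thin tuple $(\emptyset,\ldots,\emptyset,x_1,\ldots,x_r)$ by using $E$ to move $x_1,x_2,\ldots$ in turn to the left. So the proposition holds for such tuples.

\textit{Step 3: the general case.} For $m\gg0$, append $m$ empty blocks. Step 2 gives
$$A_{S,T}=A_{(T^c,B^m),(S^c,B^m)},$$
where $B^m$ stands for $m$ blocks equal to $B$. Apply this identity also to $(S,B)$ and $(T,B)$. The right side only acquires an empty block, so $A_{(S,B),(T,B)}=A_{S,T}$ for all $S,T$. We may therefore remove the $m$ blocks $B$ from the displayed identity.
\end{proof}

\paragraph{3.5} For a tuple $M$, define a linear form on the wedge space containing $|M\rangle$ by
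$$\varphi_M(|S\rangle)=\overline{P^-_{S^c,M^c}}\ \in\ \delta_{S,M}+v\Z[v].$$
By Corollary 3.3, it does not depend on the interval $B$ containing the letters of $S$ and $M$.

\begin{cor} We have $\varphi_M(\overline w)=\overline{\varphi_M(w)}$ for all $w$.
\end{cor}
\begin{proof} The vector $\sum_SP^-_{S^c,M^c}|S^c\rangle$ is bar-invariant. By Proposition 3.4,
$$\varphi_M(\overline{|T\rangle})=\sum_SA_{T^c,S^c}\overline{P^-_{S^c,M^c}}=P^-_{T^c,M^c}=\overline{\varphi_M(|T\rangle)} .$$
\end{proof}

\section{The action of the center on the vacuum}

\paragraph{4.1} Fix integers $D\geq1$, $s_1,\ldots,s_l$ and $f$ such that
\begin{equation}\label{E:range}
s_b-s_{b+1}\geq3D,\qquad f\leq s_l-2D-n(D+l).
\end{equation}
For an $l$-tuple of partitions $\nu$ of total size $|\nu|\leq D$, put $|\nu\rangle=|S\rangle$, where $S_b=\beta_{s_b}(\nu_b)\cap[f,\infty)$. Then
\begin{equation}\label{E:sea}
[f,s_b-D]\subset S_b\subset[f,s_b+D].
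\end{equation}
These vectors lie in a single wedge space, of rank $R=\sum_b(s_b-f+1)$. The \textit{vacuum} $\vac$ has blocks $[f,s_b]$. No other tuple with letters $\geq f$ and these block sizes has the same sum of letters, so $\vac$ is bar-invariant.

Define operators $u_a$, acting on the right on the $\A$-span of all partitions, as follows. If $a\in\beta_0(\kappa)$ and $a+n\notin\beta_0(\kappa)$, then $u_a$ replaces $a$ by $a+n$ and multiplies by $q^i$, where $i$ counts the elements of $\beta_0(\kappa)$ strictly between $a$ and $a+n$. Otherwise $u_a$ kills $\kappa$. Put
$$\be_k=\sum_{a_1>\cdots>a_k}u_{a_1}\cdots u_{a_k}.$$
Using $\beta_s$ in place of $\beta_0$ gives the same operator $\be_k$.

\paragraph{4.2} Let $Y^{(b)}$ be the set of the $Y_j$ with $j$ in block $b$.

\begin{lem} If $|\nu|+kn\leq D$, then $|\nu\rangle e_k(Y^{(b)})$ is obtained by applying $v^{(b-1)k}\be_k$ to the component $\nu_b$.
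\end{lem}
\begin{proof} Let $x$ list $S_b$ decreasingly and the other blocks increasingly. Since $e_k(Y^{(b)})$ commutes with $\eps$, we must compute $\langle x|Y_{j_1}\cdots Y_{j_k}\eps$ for each set $J=\{j_1<\cdots<j_k\}$ of positions in block $b$. Let $x^J$ be obtained from $x$ by adding $n$ at these positions. We claim that
\begin{equation}\label{E:YJ}
\langle x|Y_{j_1}\cdots Y_{j_k}\eps=v^{(b-1)k}\langle x^J|\eps .
\end{equation}
This suffices: putting block $b$ of $x^J$ back in decreasing order costs a factor $q$ for each pair of its positions $i\notin J$, $j\in J$ with $x_j<x_i<x_j+n$, which is the weight in $\be_k$.

By (\ref{E:Y}), $Y_j$ carries the letter $x_j$ leftwards to the front, moves it to the end with $n$ added, and carries it leftwards back to position $j$. By (\ref{E:act}), a crossing may create an extra term in which the carried letter is traded for the letter it meets. On the first leg this requires the latter to be smaller, and on the second leg larger.

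Inside block $b$ there are only plain transpositions, since the letters before position $j$ exceed $x_j$ and those after it are smaller. Each earlier block contains $x_j$, by (\ref{E:sea}). Crossing it gives a factor $v$, and a trade would leave two copies of $x_j$ in it. Such terms can be dropped, because carrying a letter across a block commutes with antisymmetrizing that block. The letters of the later blocks are at most $s_{b+1}+D$, and trades only lower them.

Call $j$ \textit{deep} if $b<l$ and $x_j\leq s_{b+1}+D$. If $j$ is not deep, then $Y_j$ just adds $n$ to $x_j$ and multiplies by $v^{b-1}$. This proves (\ref{E:YJ}) when $J$ has no deep element. If $j$ is deep, then in each term $x_j$ is replaced by a larger letter which is at most $s_{b+1}+D+n$. Now $S_b\supset[f,s_{b+1}+D+kn]$. So this new letter is some $x_{j'}\in S_b$, and $\eps$ kills the term unless $j'\in J$. Repeating the argument with $j'$, a surviving term would give $k+1$ distinct elements of $J$. The same reasoning applies to $x^J$. So both sides of (\ref{E:YJ}) vanish when $J$ has a deep element.
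\end{proof}

\paragraph{4.3} We can now evaluate $z_\lambda$ on the vacuum.

\begin{prop} If $n|\lambda|\leq D$, then
\begin{equation}\label{E:zvac}
\vac z_\lambda=\sum_{\mu_1,\ldots,\mu_l,\,\nu}c^\lambda_{\mu_1,\ldots,\mu_l}\,v^{\sum_b(b-1)|\mu_b|}\,\bP^-_{\nu_1,n\mu_1}\cdots\bP^-_{\nu_l,n\mu_l}\,|\nu\rangle .
\end{equation}
Moreover, for any partitions $\kappa$ and $\mu$,
\begin{equation}\label{E:sym}
\overline{\bP^-_{\kappa,n\mu}}=(-v)^{(n-1)|\mu|}\,\bP^-_{\kappa',n\mu'} .
\end{equation}
\end{prop}
\begin{proof} First let $l=1$. Lemma 4.2, with $D$ arbitrary, shows that the $\be_k$ commute. So $e_k\mapsto\be_k$ defines an action of symmetric functions on partitions, and the vector $\vac s_\mu=\vac z_\mu$ is bar-invariant. At $q=0$ no element may jump over another, so $\be_k$ adds $n$ to $k$ of the rows in all ways that give a partition. On the partitions $n\kappa$ this is Pieri's rule. Hence $\vac s_\mu$ is congruent to $|n\mu\rangle$ modulo $v^{-1}$. By 1.4 and Corollary 3.3,
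$$\vac s_\mu=\sum_\kappa\bP^-_{\kappa,n\mu}|\kappa\rangle .$$
Formula (\ref{E:zvac}) now follows from Lemma 4.2 and the expansion $z_\lambda=\sum c^\lambda_{\mu_1,\ldots,\mu_l}\prod_bs_{\mu_b}(Y^{(b)})$.

The series $\sum_k\be_k(-t)^k$ is the product of the factors $1-tu_a$ in decreasing order of $a$. Since $u_a^2=0$, its inverse is the product of the factors $1+tu_a$ in increasing order. So $h_k$ acts by $\sum_{a_1<\cdots<a_k}u_{a_1}\cdots u_{a_k}$. Let $w\mapsto w'$ be the semilinear map which conjugates partitions. By (\ref{E:conj}),
$$(wu_a)'=q^{1-n}\,w'u_{1-n-a},\qquad\text{whence}\qquad(we_k)'=q^{(1-n)k}\,w'h_k .$$
Therefore $(\vac s_\mu)'=q^{(1-n)|\mu|}\vac s_{\mu'}$, which is (\ref{E:sym}).
\end{proof}

\section{Canonical bases and the vacuum}

\paragraph{5.1} Call a map between wedge spaces \textit{good} if it is right multiplication by an element of $\AH_R$, its matrix has entries in $\Z[v]$, and modulo $v$ it kills some standard basis vectors and sends the others to pairwise distinct standard basis vectors. A composite of good maps is good.

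Consider a singleton block $y$ followed by a block $C$, in positions $j,\ldots,j+k$. The \textit{crossing} of $y$ over $C$ is right multiplication by $vH_j\cdots H_{j+k-1}$. By the braid relations, it takes values in the wedge space where the sizes of these two blocks are exchanged.

\begin{lem} The following maps are good.
\begin{enumerate}
\item[i)] The rotations $\rho^{\pm1}$.
\item[ii)] The merging of $y$ with $C$. Modulo $v$ it sends $|y,C\rangle$ to $|C\cup y\rangle$ if $y$ is smaller than every element of $C$, and to $0$ otherwise.
\item[iii)] The crossing of $y$ over $C$. Modulo $v$ it sends $|y,C\rangle$ to $|(C\setminus z)\cup y,z\rangle$, where $z$ is the largest element of $C$ with $z\leq y$, and to $0$ if there is no such $z$.
\end{enumerate}
These formulas are exact in ii) if $y$ is smaller than every element of $C$, and in iii) if $y\in C$.
\end{lem}
\begin{proof} Parts i) and ii) are clear from 1.5 and (\ref{E:wedge}). For iii), list $C$ increasingly and apply (\ref{E:act}). Either $y$ passes the whole of $C$, or it stops in place of some $z<y$, and then $z$ passes the remaining letters. If $y\in C$, the terms of the second kind contain $y$ twice in one block, and the result is $|C,y\rangle$. If $y\notin C$, the result is
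$$v\,|C,y\rangle+(1-v^2)\sum_{z\in C,\ z<y}(-v)^{\#\{a\in C\,|\,z<a<y\}}\,|(C\setminus z)\cup y,z\rangle .$$
This has the stated reduction modulo $v$. The reduction is injective, since $y$ is the smallest element $\geq z$ of the new block.
\end{proof}

\paragraph{5.2} Keep the data (\ref{E:range}). Let $\bj\in\mathcal A^n_R$ have the same multiset of residues modulo $n$ as the letters of $\vac$. We build $\vac$ from $e_\bj=\langle\bj|$ by good maps.

View $\bj$ as a sequence of singleton blocks, rotate it until its letters lie in $(s_1-n,s_1]$, and append $l$ empty blocks $C_1,\ldots,C_l$. Then perform one \textit{round} for each $a=s_1,s_1-1,\ldots,f$. At the start of round $a$ we have $C_b=[a+1,s_b]$. The singletons in front are weakly increasing, lie in $(a-n,a]$, and have the same residues as the letters $\leq a$ of $\vac$. Let $k$ be the number of indices $b$ with $s_b\geq a$. Handle the singletons equal to $a$ from right to left, as follows.
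\begin{enumerate}
\item[i)] For $b\leq k$, the $b$th one crosses $C_1,\ldots,C_{b-1}$ and is merged with $C_b$.
\item[ii)] Each of the others crosses $C_1,\ldots,C_k$ and is rotated to the front, where it becomes $a-n$.
\end{enumerate}
Every block that is crossed already contains $a$, so all these moves are exact. They lead to the starting configuration of round $a-1$, and the last round ends with $\vac$. Their composite is a good map, given by an element $h\in\AH_R$ such that
\begin{equation}\label{E:h}
e_\bj h=\vac .
\end{equation}

\paragraph{5.3} Let $\sigma$ be a double coset with $\bi\bullet\sigma\in\N^r$ and $|\m(\sigma)|=D$, and suppose that $\bs$ lifts an admissible $\mathbf r_\sigma$. Every residue occurs at least $D$ times in $\bj$. Adding empty segments to $\m(\sigma)$, we therefore obtain a double coset $\hat\sigma\in\Si_\bj\backslash\widehat{\Si}_R/\Si_\bj$ with $\m(\hat\sigma)=\m(\sigma)$. Let $x$ be its word.

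\begin{lem} The vector $\langle x|h$ is congruent to $|\M(\sigma)\rangle$ modulo $v$.
\end{lem}
\begin{proof} Apply the moves of 5.2 to $\bj$ and, modulo $v$, to $x$. When the first run has a singleton $a$ and the second has $y$ in the same place, we say that $y$ lies \textit{over} $a$ and record the segment $[a,y)$. Rotations do not change these segments, which initially form $\m(\sigma)$. We show by induction that the singletons over a given $a$ weakly increase from right to left, and that round $a$ performs step $a$ of 2.2 with $C=C_1$, then with $C=C_2$, and so on up to $C_k$.

Note first that the sweeps so performed take place one after another. Indeed, by (\ref{E:inert}) and (\ref{E:range}), the block $C_b$ has ceased to affect the segments when $C_{b+1}$ is started. In particular all segments are empty in the rounds $a<s_l-2D$, since $\mathbf r_\sigma$ is admissible. In the other rounds at least $D+l$ singletons lie over $a$, by the choice of $f$, and at most $D$ of them differ from $a$. In either case, the first $k$ singletons handled in round $a$ are equal to $a$.

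A move at $C_b$ involves only $C_b$ and the arriving singleton, so we may examine the blocks one at a time. The first singleton to reach $C_b$ is $a$. It is smaller than all letters of $C_b$ and is adjoined. Further singletons equal to $a$ cross unchanged. The remaining ones arrive in weakly increasing order, and by Lemma 5.1 they act exactly as in 2.2. They also leave in weakly increasing order: a letter $y$ expels a letter $\leq y$, and the next letter $y'\geq y$ expels one which is $\geq y$. This completes the induction. At the end, $C_b=\beta_{s_b}(\sigma^{(b)})\cap[f,\infty)$.
\end{proof}

\paragraph{5.4}\textit{Proof of Theorem 2.5.} By Corollary 3.3, only cosets with $\bi\bullet\sigma\in\N^r$ occur. Comparing sums of letters shows that $m_{\lambda,\sigma}$ and $J^\bi_{\lambda,\sigma}$ both vanish unless $|\m(\sigma)|=n|\lambda|$. The case $\lambda=\emptyset$ is trivial. So let $D=n|\lambda|=|\m(\sigma)|\geq1$, choose $f$ as in (\ref{E:range}), and take $\bj,h,\hat\sigma$ as above. Let $\varphi=\varphi_M$, where $|M\rangle=|\M(\sigma)\rangle$.

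Let $\tau\in\Si_\bj\backslash\widehat{\Si}_R/\Si_\bj$. Since $\vac$ is bar-invariant, (\ref{E:h}) gives $e_\bj\overline h=e_\bj h$. As $\bc_\tau\in\AH_Re_\bj$, it follows that
$$\overline{\bc_\tau h}=\bc_\tau\overline h=\bc_\tau h .$$
By Corollary 3.5, the scalar $\varphi(\bc_\tau h)$ is bar-invariant. It lies in $\Z[v]$ because $h$ is good, so it is constant. By Lemma 5.3 and the injectivity of $h$ modulo $v$, this constant is $\delta_{\tau,\hat\sigma}$. Using Corollary 3.3 and the centrality of $z_\lambda$, we obtain
$$m_{\lambda,\sigma}=m_{\lambda,\hat\sigma}=\varphi(e_\bj z_\lambda h)=\varphi(\vac z_\lambda).$$
Applying $\theta$, then (\ref{E:conj}) and Corollary 3.3, we find $\overline{\varphi(|\nu\rangle)}=\bP^{-,\bs'}_{\nu',\M(\sigma)'}$. Since $m_{\lambda,\sigma}$ is bar-invariant, (\ref{E:zvac}) and (\ref{E:sym}) give
$$m_{\lambda,\sigma}=(-v)^{(n-1)|\lambda|}\sum_{\mu_1,\ldots,\mu_l,\,\nu}c^\lambda_{\mu_1,\ldots,\mu_l}\,v^{-\sum_b(b-1)|\mu_b|}\Big(\prod_b\bP^-_{\nu'_b,n\mu'_b}\Big)\bP^{-,\bs'}_{\nu',\M(\sigma)'} .$$
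Finally rename $\nu'$ as $\nu$ and $\mu_b$ as $\mu_{l+1-b}$. The exponent becomes $\sum_b(b-l)|\mu_b|$, and the sum becomes $J^\bi_{\lambda,\sigma}$.\hfill$\square$

\section{Appendix}

\paragraph{}We show here that both changes to the statement of \cite{S2} are necessary. Nothing above depends on this appendix.

\paragraph{A.1} The label of \cite[2.2]{S2} is defined by the following rule. Put $\mathbf p=\bi\bullet\sigma$. The $k$th \textit{slice} has one box of residue $\bi_j+\mathbf p_j-k$ for each $j$ with $\mathbf p_j\geq k$. The slices are added to the empty multipartition in decreasing order of $k$, with at most one new box per row at each stage. Residues increase along rows and decrease down columns. One makes the first component as large as possible for the dominance order, then the second, and so on. Leftover boxes open new components, in increasing order of residue.

Lemma 5.4 of \cite{S2} asserts that this label indexes the canonical vector obtained by applying the canonical basis element of $\m(\sigma)$ to the vacuum. That is the only property of the label used in the proof given there. Section~5 establishes this property, in a finite wedge space, for the label of 2.2.

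\paragraph{A.2}\textit{The label.} Let $n=3$, $\bi=(1,1,1,1,2)$ and $\lambda=(2,2,1,1,1)$. Let $\sigma$ and $\tau$ have the words $(7,7,5,4,4)$ and $(7,7,4,4,5)$, so that
$$\bi\bullet\sigma=(6,6,4,3,2),\qquad\bi\bullet\tau=(6,6,3,3,3).$$
The rule of A.1 starts as follows. All components have residue $1$, and at each stage the chosen partition contains all its competitors.
$$\begin{array}{c|l|l|l|l}
k&\text{slice of }\sigma&\text{result}&\text{slice of }\tau&\text{result}\\ \hline
6&1,1&(1),(1)&1,1&(1),(1)\\
5&2,2&(2),(2)&2,2&(2),(2)\\
4&0,0,1&(3,1),(2),(1)&0,0&(3,1),(2)\\
3&1,1,1,2&(4,2,1,1),(2),(1)&1,1,1,1,2&(4,2,1,1),(2),(1)
\end{array}$$
The last two slices are $0,2,2,2,2$ and $0,0,0,0,1$ for both cosets. So $\sigma$ and $\tau$ receive the same multipartition with the same residues, and the printed formula gives them the same coefficient.

However $z_\lambda=z_{(1,1)}\pi^5$, and $\pi^5$ adds $3$ to every letter. So $m_{\lambda,\sigma}$ and $m_{\lambda,\tau}$ are the coefficients of $\bc^+_{(4,4,2,1,1)}$ and $\bc^+_{(4,4,1,1,2)}$ in $e_\bi z_{(1,1)}$. The first is $0$ by Corollary 3.3, as the last letter is smaller than $\bi_5$. By the same corollary, the second is the coefficient of $\bc^+_{(4,4)}$ in $\langle1,1|Y_1Y_2=\langle4,4|$, which is $1$.

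\paragraph{A.3}\textit{The exponent.} Let $n=4$, $\bi=(1,3)$, $\lambda=(1)$ and $\sigma=\pi$, so that $\bi\bullet\sigma=(2,2)$. The rules of 2.2 and A.1 both give $((2,1),(1))$, with residues $(1,3)$. Thus $l=2$. By (\ref{E:rank2}) the true coefficient is $-(v+v^{-1})$. Replacing $b-l$ by $b-1$ in Theorem 2.5 multiplies it by $v^{(l-1)|\lambda|}=v$, and the result is not even bar-invariant.

\begin{thebibliography}{KMS}
\small
\bibitem[DX]{DX} B. Deng, J. Xiao, \textit{Hall algebras of cyclic quivers and $q$-deformed Fock spaces}, arXiv:1507.03064.
\bibitem[D]{Deo} V. Deodhar, \textit{On some geometric aspects of Bruhat orderings II. The parabolic analogue of Kazhdan--Lusztig polynomials}, J. Algebra \textbf{111} (1987).
\bibitem[Ga]{Ga} D. Gaitsgory, \textit{Construction of central elements in the affine Hecke algebra via nearby cycles}, Invent. Math. \textbf{144} (2001).
\bibitem[Ge]{Ge} T. Gerber, \textit{Crystal isomorphisms in Fock spaces and Schensted correspondence in affine type A}, arXiv:1312.0021.
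\bibitem[GH]{GH} U. G\"ortz, T. Haines, \textit{The Jordan--H\"older series for nearby cycles on some Shimura varieties and affine flag varieties}, arXiv:math/0402143.
\bibitem[Gr]{Gr} J. Gruber, \textit{Pseudo-centralizers in affine Hecke algebras}, arXiv:2607.00426.
\bibitem[H]{He} A. Henderson, \textit{Nilpotent orbits of linear and cyclic quivers and Kazhdan--Lusztig polynomials of type A}, Represent. Theory \textbf{11} (2007).
\bibitem[JL]{JL} N. Jacon, C. Lecouvey, \textit{Crystal isomorphisms for irreducible highest weight $U_v(\widehat{\mathfrak{sl}}_e)$-modules of higher level}, arXiv:0706.0680.
\bibitem[KMS]{KMS} M. Kashiwara, T. Miwa, E. Stern, \textit{Decomposition of $q$-deformed Fock spaces}, Selecta Math. \textbf{1} (1995).
\bibitem[KL]{KL} D. Kazhdan, G. Lusztig, \textit{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979).
\bibitem[Kn]{Kn} F. Knop, \textit{Composition Kostka functions}, arXiv:math/0403072.
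\bibitem[La]{La} T. Lam, \textit{Ribbon Schur operators}, arXiv:math/0409463.
\bibitem[LT]{LT} B. Leclerc, J.-Y. Thibon, \textit{Littlewood--Richardson coefficients and Kazhdan--Lusztig polynomials}, Adv. Stud. Pure Math. \textbf{28} (2000).
\bibitem[Lu]{L} G. Lusztig, \textit{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque \textbf{101--102} (1983).
\bibitem[NY]{NY} A. Nakayashiki, Y. Yamada, \textit{Kostka polynomials and energy functions in solvable lattice models}, Selecta Math. \textbf{3} (1997).
\bibitem[S1]{S1} O. Schiffmann, \textit{The Hall algebra of a cyclic quiver and canonical bases of Fock spaces}, arXiv:math/9906069.
\bibitem[S2]{S2} O. Schiffmann, \textit{On the center of affine Hecke algebras of type A}, arXiv:math/0005182.
\bibitem[So]{So} W. Soergel, \textit{Kazhdan--Lusztig polynomials and a combinatoric for tilting modules}, Represent. Theory \textbf{1} (1997).
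\bibitem[U]{U} D. Uglov, \textit{Canonical bases of higher-level $q$-deformed Fock spaces and Kazhdan--Lusztig polynomials}, arXiv:math/9905196.
\bibitem[VV]{VV} M. Varagnolo, E. Vasserot, \textit{On the decomposition matrices of the quantized Schur algebra}, Duke Math. J. \textbf{100} (1999).
\end{thebibliography}

\end{document}
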